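\documentclass[12pt]{article}
\usepackage[margin=27truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setting}[definition]{Setting}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Nrm}{\mathbf{N}}
\newcommand{\Nelm}{N_{K/\QQ}}
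\newcommand{\omom}{\boldsymbol{\omega}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\idp}{\mathfrak{p}}
\newcommand{\idq}{\mathfrak{q}}

\title{A short proof of the constellation theorem\\ in prime elements of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kai, Mimura, Munemasa, Seki and Yoshino proved that a relatively dense set of prime elements of a number field contains constellations of every shape in which no two points are associate.
We give a short proof of this theorem, including their lower bound for the number of constellations, their short interval version and their theorem on binary quadratic forms.
The only substantial results assumed are the Furstenberg--Katznelson theorem and classical theorems of algebraic number theory.
The main simplification is an elementary verification of the linear forms condition for Selberg's sieve, applied to the values of a norm form.
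\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about multidimensional versions of the following result.

\begin{theorem}[Green--Tao \cite{GT08}]
For every $k$, some $k$ distinct primes form an arithmetic progression.
\end{theorem}

Let $S$ be a finite subset of $\ZZ^n$.
An \emph{$S$-constellation} is a set $\alpha+dS$ with $\alpha\in\ZZ^n$ and $d$ a positive integer.
If $K$ is a number field of degree $n$, then an integral basis identifies the ring of integers $\OK$ with $\ZZ^n$, and one may look for constellations in the set $\PP_K$ of prime elements.
Tao \cite{Tao06} found constellations of every shape when $K=\QQ(\sqrt{-1})$.
The general case is due to Kai, Mimura, Munemasa, Seki and Yoshino.

\begin{theorem}[Constellation theorem for number fields \cite{KMMSY}]\label{thm:intro}
Let $K$ be a number field, and let $A\subseteq\PP_K$ have positive relative upper density in $\PP_K$.
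For every finite $S\subseteq\OK$, the set $A$ contains an $S$-constellation in which no two points are associate.
\end{theorem}

The proof in \cite{KMMSY} quotes the relative hypergraph removal lemma of Conlon--Fox--Zhao \cite{CFZ15}, and then has two long parts.
One is a Goldston--Y\i ld\i r\i m type asymptotic formula for divisor sums over ideals, proved with a smooth cutoff, Fourier integrals and the Dedekind zeta function.
The other controls the unit group, through special fundamental domains and a reduction of arbitrary dense sets to such domains.

We prove Theorem~\ref{thm:intro}, and the three main theorems of \cite{KMMSY}, without either part.
They are replaced as follows.
\begin{itemize}
\item{[Pseudorandom part]} We sieve the rational integer $\Nelm(\alpha)$ by rational primes, using Selberg's original weights. The resulting measure is a linear combination of products of mean-zero local functions. In a correlation, a prime $p$ contributes $0$ if it occurs once and $O(p^{-2})$ if it occurs more often. The triangle inequality then gives the linear forms condition, and no main term has to be computed.
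\item{[Counting part]} Associate elements have the same norm up to sign, which is a polynomial condition. In a cube of side $H$ it spoils only $O(H^n)$ constellations, whereas we find $\gg H^{n+1}/(\log H)^{\#S}$. So we may discard associate pairs at the end.
\end{itemize}
We also include a short proof of the required relative Szemer\'edi theorem, so no hypergraph theory is quoted.
Since the argument is about norm forms, it covers binary quadratic forms as well, without the theory of orders.

\section{Statements of the main theorems and outline of the proof}\label{sec:statements}

\subsection{Main theorems}

Let $\|\cdot\|$ be the maximum norm on $\ZZ^n$, and put $\BB(M)\coloneqq\{x\in\ZZ^n:\|x\|\le M\}$.
The \emph{relative upper density} of $A$ in $X$, for $A\subseteq X\subseteq\ZZ^n$, is
$\limsup_{M\to\infty}\#(A\cap\BB(M))/\#(X\cap\BB(M))$.

\begin{definition}[Standard shape \cite{KMMSY}]
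A \emph{standard shape} is a finite generating set $S$ of the group $\ZZ^n$ with $0\in S$ and $S=-S$.
\end{definition}

Every finite set is contained in a standard shape.
Hence it suffices to prove the existence assertions below for standard shapes.
The next three statements are the main theorems of \cite[Subsection~2.1]{KMMSY}.
The first one implies Theorem~\ref{thm:intro}.

\begin{mtheorem}[Finitary version]\label{thm:A}
Let $K$ be a number field of degree $n$, and identify $\OK$ with $\ZZ^n$ by an integral basis $\omom$.
Let $\delta>0$, let $S\subseteq\OK$ be finite, and let $M$ be sufficiently large in terms of $\omom,\delta,S$.
Suppose that
\begin{equation}\label{eq:dense}
A\subseteq\PP_K\cap\BB(M)\quad\text{and}\quad \#A\ge\delta\cdot\#(\PP_K\cap\BB(M)).
\end{equation}
Then $A$ contains an $S$-constellation without associate pairs.
If $S$ is a standard shape, there are at least $\gamma M^{n+1}/(\log M)^{\#S}$ of them, where $\gamma=\gamma(\omom,\delta,S)>0$.
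\end{mtheorem}

\begin{mtheorem}[Short interval version]\label{thm:B}
Let $K,\omom,\delta,S$ be as above, and let $0<\theta<1$.
There is $\eta=\eta(\omom,\delta)>0$ such that the following holds for $M$ sufficiently large in terms of $\omom,\delta,S,\theta$.
If $A$ satisfies \eqref{eq:dense}, then for some $x\in A$ with $\eta M\le\|x\|\le M$, the set
$\{\alpha\in A:\|\alpha-x\|\le\|x\|^{\theta}\}$
contains an $S$-constellation without associate pairs.
If $S$ is a standard shape, $x$ can be chosen so that there are at least $\gamma M^{\theta(n+1)}/(\log M)^{\#S}$ of them, where $\gamma=\gamma(\omom,\delta,S,\theta)>0$.
\end{mtheorem}

\begin{mtheorem}[Binary quadratic forms]\label{thm:C}
Let $F$ be a primitive integral binary quadratic form which is not negative definite and whose discriminant is not a square.
Let $A$ be a subset of $\{x\in\ZZ^2:F(x)\text{ is a positive prime}\}$ of positive relative upper density.
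For every finite $S\subseteq\ZZ^2$, the set $A$ contains an $S$-constellation on which $F$ is injective.
\end{mtheorem}

The statement in \cite{KMMSY} on negative prime values of an indefinite form $F$ is Theorem~\ref{thm:C} for $-F$.

\subsection{Constellations for norm forms inside a cube}

We deduce all three theorems from one statement.

\begin{definition}[Admissible norm form]\label{def:normform}
A \emph{norm form} is a polynomial with integer coefficients of the form
\[
F(x)=c_F\cdot\Nelm(x_1\omega_1+\dots+x_n\omega_n),
\]
where $\omega_1,\dots,\omega_n$ is a $\QQ$-basis of a number field $K$ and $c_F\in\QQ^\times$.
It is \emph{admissible} if no prime divides all its values on $\ZZ^n$.
We put
\[
\PP_F\coloneqq\{x\in\ZZ^n: |F(x)|=p^j\text{ for some prime $p$ and some $1\le j\le n$}\}.
\]
\end{definition}

A \emph{cube of side $H$}, for a positive integer $H$, is a translate of $\{0,\dots,H-1\}^n$ in $\ZZ^n$.

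\begin{theorem}[Szemer\'edi-type theorem for norm forms]\label{thm:cube}
Let $F$ be an admissible norm form in $n$ variables, $S\subseteq\ZZ^n$ a standard shape and $\delta>0$.
There are $H_0,\gamma>0$, depending only on $F,S,\delta$, with the following property.
Let $Q$ be any cube of side $H\ge H_0$, and let $A\subseteq\PP_F\cap Q$ satisfy $\#A\ge\delta H^n/\log H$.
Then the number of $S$-constellations in $A$ on which $|F|$ is injective is at least
\[
\gamma\cdot\frac{H^{n+1}}{(\log H)^{\#S}}.
\]
\end{theorem}

\subsection{The idea of the proof and its relation to earlier work}

The overall scheme, including the $W$-trick, is that of Green--Tao \cite{GT08}.

\medskip
\noindent\textbf{Step~1}: Transfer the Furstenberg--Katznelson theorem to functions bounded by a pseudorandom measure (Theorem~\ref{thm:RMST}).

\medskip
\noindent\textbf{Step~2}: On each residue class modulo a large constant $W$, construct a pseudorandom measure which is large wherever $F$ has no small prime factor (Theorem~\ref{thm:measure}).

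\medskip
\noindent\textbf{Step~3}: Choose a residue class containing many points of $A$, apply Steps~1 and~2, and discard the constellations on which $|F|$ repeats a value.
Step~2 is uniform in the position of the cube, so short intervals require only the pigeonhole principle and an upper bound for the number of primes.

\medskip
The ideas in Step~1 are known, and Theorem~\ref{thm:RMST} is a variant of \cite[Theorem~3.1]{CFZ15}.
The proof of the dense model lemma is due to Gowers \cite{Gow10} and Reingold--Trevisan--Tulsiani--Vadhan \cite{RTTV08}.
The counting lemma is a condensed form of the densification argument of Conlon--Fox--Zhao \cite{CFZ15}, carried out arithmetically as by Zhao \cite{Zha14} and Tao--Ziegler \cite{TZ15}.
The treatment of weights in the Cauchy--Schwarz inequality comes from \cite[Appendix~B]{GT10}.

The measure in Step~2 is Selberg's sieve \cite{Sel47}, used as an enveloping sieve in the manner of Ramar\'e--Ruzsa \cite{RR01} and Green--Tao \cite{GT06}.
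For $K=\QQ$, Lemma~\ref{lem:expansion} is essentially their bound for its Fourier coefficients, which \cite{GT06} applied to three-term progressions.
The sum that we square is then Heath-Brown's model of the von Mangoldt function; see \cite{FFKLMS} for Gowers norm estimates involving that model.
We have not seen the linear forms condition deduced from this expansion before.
The proofs in \cite{Tao06,CFZ14,KMMSY} all use a smooth cutoff and a zeta function.

As in \cite{KMMSY}, which follows a remark in \cite{GT08}, we keep $W$ bounded in order to obtain the stated counts.
Proposition~\ref{prop:lower} rests on the same classical theorems as the corresponding estimates in \cite{KMMSY}.
No result of that paper is used.
Later work of Kai \cite{Kai23}, based on the inverse theorem for the Gowers norms, counts patterns $\alpha+\beta S$ in $\PP_K$ with $\beta\in\OK$.
As noted there, it does not recover the case where $\beta$ is a rational integer.

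\medskip
\noindent\textbf{Plan.}
Section~\ref{sec:prelim} contains the algebraic number theory.
Sections~\ref{sec:RMST}, \ref{sec:measure} and~\ref{sec:cube} carry out Steps~1, 2 and~3.
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are deduced in Section~\ref{sec:main}.

\medskip
\noindent\textbf{Notation.}
The letter $p$ denotes a rational prime, and $\Omega(q)$ is the number of prime factors of $q$.
Ideals are non-zero, $\idp$ and $\idq$ are prime ideals, and $\Nrm\idb$ is the norm of an ideal $\idb$.
We write $[0,X)$ for the set of integers $j$ with $0\le j<X$, and $\ZZ_N$ for $\ZZ/N\ZZ$.
The symbol $\EE$ denotes a uniform average over a finite set, and $\langle f,g\rangle\coloneqq\EE(fg)$.
Both $X\ll Y$ and $Y\gg X$ mean $X=O(Y)$.

\section{Preliminaries on norm forms}\label{sec:prelim}

\begin{setting}
In this section, $F$ is an admissible norm form, with $K,\omega_i,c_F$ as in Definition~\ref{def:normform}.
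Implied constants may depend on $F$.
\end{setting}

The form $F$ is homogeneous and has no non-trivial rational zero.
Hence, for $x,t\in\ZZ^n$ with $t\ne0$,
\begin{equation}\label{eq:line}
\text{the polynomial $u\mapsto F(x+ut)$ has degree $n$ and leading coefficient $F(t)$.}
\end{equation}

\subsection{Classical theorems}

\begin{theorem}\label{thm:classical}
The following hold in every number field $K$ of degree $n$.
\begin{enumerate}[$(1)$]
\item\label{it:ideals} \textup{(Density of ideals, \cite[\S40]{Hec81})} The number of ideals of $\OK$ of norm at most $X$ is asymptotic to a positive constant times $X$.
\item\label{it:gauss} \textup{(Gauss's lemma, \cite[\S28]{Hec81})} For polynomials over $\OK$ in any number of variables, the ideal generated by the coefficients is multiplicative.
\item\label{it:units} \textup{(Dirichlet's unit theorem, \cite[Chapter~I, \S7]{Neu99})} Let $U\subseteq\OK^\times$ be a subgroup of finite index. For every $\alpha\in K^\times$ there is $u\in U$ such that all conjugates of $u\alpha$ are $O_U(|\Nelm(\alpha)|^{1/n})$.
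\item\label{it:PIT} \textup{(Prime ideal theorem for ray classes, \cite[Theorem~4]{Hei67})} Let $\ell$ be a positive integer. Let $K_\ell$ be the group of totally positive $\xi\in K^\times$ with $v_\idq(\xi-1)\ge v_\idq(\ell)$ for all $\idq\mid\ell$. If $\idb$ is an ideal coprime to $\ell$, then the number of prime ideals of norm at most $X$ of the form $\xi\idb$, $\xi\in K_\ell$, is asymptotic to a positive constant times $X/\log X$.
\end{enumerate}
\end{theorem}

Item~\eqref{it:units} follows from the usual statement because the vector $(\log|\sigma(\alpha)|-\frac1n\log|\Nelm(\alpha)|)_{\sigma}$, indexed by the embeddings of $K$, lies in the real span of the logarithmic lattice of $U$.

\subsection{Local densities and prime values}

Let $g_p$ be the proportion of $x\in\FF_p^n$ with $F(x)=0$.
Admissibility means that $g_p<1$ for all $p$.

\begin{lemma}\label{lem:gp}
There is $p_0=p_0(F)$ such that, for all $p>p_0$,
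\[
1-g_p=\prod_{\idp\mid p}\Bigl(1-\frac1{\Nrm\idp}\Bigr)\quad\text{and}\quad g_p\le\frac np.
\]
\end{lemma}

\begin{proof}
For large $p$, the number $c_F$ is a unit at $p$ and the $\omega_i$ reduce to a basis of $\OK/p\OK$.
The norm is the determinant of multiplication, so $p\nmid F(x)$ exactly when $\sum_i x_i\omega_i$ is a unit of $\OK/p\OK$.
This gives the formula.
The product has at most $n$ factors, each at least $1-1/p$, which gives the inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
If $F$ takes a positive value on $\ZZ^n$, then for large $M$,
\[
\#\{x\in\BB(M):F(x)\text{ is a positive prime}\}\gg\frac{M^n}{\log M}.
\]
\end{proposition}

\begin{proof}
After rescaling the basis we may assume that $\omega_i\in\OK$.
Identify $\ZZ^n$ with $\idc\coloneqq\sum_i\ZZ\omega_i$, and put $\ida\coloneqq\idc\OK$ and $\ell\coloneqq[\ida:\idc]$.
By Gauss's lemma in a normal closure of $K$, the coefficients of $\prod_\sigma\sum_ix_i\sigma(\omega_i)$ generate the ideal $\prod_\sigma\sigma(\ida)=(\Nrm\ida)$.
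The coefficients of $F$ have no common factor, so $|c_F|=1/\Nrm\ida$.
Thus $|F(\alpha)|=\Nrm(\alpha\ida^{-1})$ for non-zero $\alpha\in\idc$.

By admissibility and the Chinese remainder theorem, there is $\alpha_0\in\idc$ with $F(\alpha_0)$ coprime to $\ell$.
Adding to $\alpha_0$ a large multiple of $\ell t$, where $F(t)>0$, we may assume by \eqref{eq:line} that $F(\alpha_0)>0$.
The ideal $\idb\coloneqq\alpha_0\ida^{-1}$ is coprime to $\ell$.

Let $\idp=\xi\idb$ be a prime ideal with $\xi\in K_\ell$, and put $\alpha\coloneqq\xi\alpha_0$.
Then $\alpha\OK=\idp\ida$, so $\alpha-\alpha_0\in\ida$.
Comparing valuations at the primes dividing $\ell$, we get $\alpha-\alpha_0=(\xi-1)\alpha_0\in\ell\ida\subseteq\idc$.
Hence $\alpha\in\idc$.
Also $F(\alpha)=\Nelm(\xi)F(\alpha_0)>0$, so $F(\alpha)=\Nrm\idp$.
By Theorem~\ref{thm:classical}~\eqref{it:units} with $U=\OK^\times\cap K_\ell$, we can choose $\xi$ so that $\|\alpha\|\le C(\Nrm\idp)^{1/n}$, where $C=C(F)$.

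Distinct $\idp$ give distinct $\alpha$.
Now apply Theorem~\ref{thm:classical}~\eqref{it:PIT} with $X=(M/C)^n$, and discard the at most $n\sqrt X$ prime ideals whose norm is not prime.
\end{proof}

\section{A relative multidimensional Szemer\'edi theorem}\label{sec:RMST}

\subsection{The statement}

This section is Step~1. Its input is the following theorem.

\begin{theorem}[Furstenberg--Katznelson \cite{FK78}]\label{thm:FK}
For every finite $S\subseteq\ZZ^n$ and $\delta>0$, there is a positive integer $L$ such that every subset of $[0,L)^n$ of density at least $\delta$ contains an $S$-constellation.
\end{theorem}

\begin{definition}[Linear forms condition]\label{def:pseudo}
Let $m$ be a positive integer and $\rho>0$.
A function $\nu\colon\ZZ_N^n\to\RR_{\ge0}$ is a \emph{$(\rho,m)$-pseudorandom measure} if
\[
\Bigl|\,\EE\Bigl(\prod_{j=1}^k\nu(x+L_jy)\Bigm|x\in\ZZ_N^n,\ y\in\ZZ_N^m\Bigr)-1\Bigr|\le\rho
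\]
whenever $k\le m$ and $L_1,\dots,L_k$ are distinct $n\times m$ integer matrices with entries of absolute value at most $m$.
\end{definition}

\begin{theorem}[Relative multidimensional Szemer\'edi theorem]\label{thm:RMST}
Let $S\subseteq\ZZ^n$ be finite with $\#S\ge2$.
There is $m=m(S)$ such that for every $\delta>0$ there are $\rho,\gamma>0$, depending only on $S$ and $\delta$, with the following property.
If $\nu$ is a $(\rho,m)$-pseudorandom measure on $\ZZ_N^n$, and if $0\le f\le\nu$ and $\EE f\ge\delta$, then
\[
\Lambda(f)\coloneqq\EE\Bigl(\prod_{s\in S}f(x+ds)\Bigm|x\in\ZZ_N^n,\ d\in\ZZ_N\Bigr)\ge\gamma.
\]
\end{theorem}

We start with the case $\nu=1$, which is the averaging argument of Varnavides \cite{Var59}.

\begin{lemma}\label{lem:dense}
If $g\colon\ZZ_N^n\to\RR$ satisfies $0\le g\le1$ and $\EE g\ge\delta$, then $\Lambda(g)\gg_{S,\delta}1$.
\end{lemma}

\begin{proof}
The set $E\coloneqq\{g\ge\delta/2\}$ has density at least $\delta/2$.
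Take $L$ from Theorem~\ref{thm:FK} for the density $\delta/4$.
For random $(x,d)$, the set $\{v\in[0,L)^n:x+dv\in E\}$ has expected density at least $\delta/2$.
So with probability at least $\delta/4$, it has density at least $\delta/4$ and contains an $S$-constellation.
There are at most $L^{n+1}$ constellations $u+jS$ in $[0,L)^n$, and all have $j\le L$.
For one of them, $x+du+jdS\subseteq E$ with probability at least $\delta/(4L^{n+1})$.
The map $(x,d)\mapsto(x+du,jd)$ is at most $L$-to-one, so $\Lambda(g)\ge(\delta/2)^{\#S}\delta/(4L^{n+2})$.
\end{proof}

\subsection{Dual functions}

\begin{setting}
For the rest of this section, put
\[
T\coloneqq(S-S)\setminus\{0\},\qquad r\coloneqq\#T\ge2,\qquad m\coloneqq(r+1)2^r+2\max_{t\in T}\|t\|.
\]
Let $\nu$ be a $(\rho,m)$-pseudorandom measure on $\ZZ_N^n$ with $\rho\le1$.
Implied constants depend only on $S$.
We write $o(1)$ for a quantity bounded in absolute value by a function of $\rho$ and $S$ alone that tends to $0$ with $\rho$.
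\end{setting}

For a function $\mu\ge1$ on $\ZZ_N^n$, let $\DD(\mu)$ be the set of functions
\[
\Phi(x)=\EE\Bigl(\prod_{t\in T}f_t(x+dt)\Bigm|d\in\ZZ_N\Bigr),\qquad\text{where the $f_t$ are real and $|f_t|\le\mu$.}
\]

We need the Gowers--Cauchy--Schwarz inequality.
Let $Y$ be a finite set.
For $h^{(0)},h^{(1)}\in\ZZ_N^T$ and $\epsilon\in\{0,1\}^T$, put $h^{(\epsilon)}\coloneqq(h_t^{(\epsilon_t)})_{t\in T}$.
For real functions $U_\epsilon$ on $Y\times\ZZ_N^T$, the inequality states that
\[
\Bigl|\EE_{y,h^{(0)},h^{(1)}}\prod_\epsilon U_\epsilon(y,h^{(\epsilon)})\Bigr|\le\prod_\epsilon\|U_\epsilon\|_\square,
\quad\text{where}\quad
\|U\|_\square^{2^r}\coloneqq\EE_{y,h^{(0)},h^{(1)}}\prod_\epsilon U(y,h^{(\epsilon)}).
\]
For fixed $y$ this follows from the Cauchy--Schwarz inequality in each of the $r$ coordinates \cite[Appendix~B]{GT10}, and H\"older's inequality handles the average over $y$.
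Suppose that $u_t(y,h)$ does not depend on $h_t$.
Placing $U$ at $\epsilon=0$, the function $u_t$ at the $t$-th unit vector and $1$ elsewhere, we obtain
\begin{equation}\label{eq:GCS}
\Bigl|\EE\Bigl(U\prod_{t\in T}u_t\Bigr)\Bigr|\le\|U\|_\square\prod_{t\in T}\|u_t\|_\square.
\end{equation}

\begin{lemma}\label{lem:dual}
The following hold.
\begin{enumerate}[$(1)$]
\item\label{it:bounded} If $\Phi_1,\dots,\Phi_k\in\DD(1)$, then $\langle\nu-1,\Phi_1\cdots\Phi_k\rangle=o(1)$, uniformly in $k$.
\item\label{it:unbounded} If $\Phi\in\DD(1+\nu)$, then $\langle\nu-1,\Phi^2\rangle=o(1)$ and $\EE|\Phi|^3=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the last assertion, $\EE|\Phi|^3\le\EE\prod_{i=1}^3\prod_{t\in T}(1+\nu)(x+d_it)=O(1)$ by pseudorandomness.

For the other two, let $\Phi_i(x)=\EE_{d_i}\prod_tf_{i,t}(x+d_it)$ for $1\le i\le k$, with $|f_{i,t}|\le\mu$.
Here either $\mu=1$, or $\mu=1+\nu$ and $k=2$.
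Write $\langle\nu-1,\Phi_1\cdots\Phi_k\rangle$ as an average over $y=(x,d_1,\dots,d_k)$.
Replace $x$ by $x+\sum_th_tt$ and each $d_i$ by $d_i-\sum_th_t$, and average over $h\in\ZZ_N^T$.
The arguments of $\nu-1$ and of $f_{i,t}$ become
\[
\xi\coloneqq x+\sum_{t'\in T}h_{t'}t'\quad\text{and}\quad\xi_{i,t}\coloneqq x+d_it+\sum_{t'\in T\setminus\{t\}}h_{t'}(t'-t).
\]
The functions $u_t\coloneqq\prod_if_{i,t}(\xi_{i,t})$ and $\mu_t\coloneqq\prod_i\mu(\xi_{i,t})$ do not depend on $h_t$, and $|u_t\mu_t^{-1/2}|\le\mu_t^{1/2}$.
Applying \eqref{eq:GCS} with the functions $u_t\mu_t^{-1/2}$, we get
\[
|\langle\nu-1,\Phi_1\cdots\Phi_k\rangle|\le\Bigl\|(\nu-1)(\xi)\prod_t\mu_t^{1/2}\Bigr\|_\square\cdot\prod_t\bigl\|\mu_t^{1/2}\bigr\|_\square.
\]

Expand the $2^r$-th power of each norm.
The square roots pair up, because $\mu_t(y,h^{(\epsilon)})$ does not depend on $\epsilon_t$.
In the first norm, $\nu-1$ is evaluated at the $2^r$ forms $\xi(y,h^{(\epsilon)})$.
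If $\mu=1$, there are no other factors.
If $\mu=1+\nu$, the other factors in each norm are values of $1+\nu$ at some of the $r2^r$ forms $\xi_{i,t}(y,h^{(\epsilon)})$ with $\epsilon\in\{0,1\}^{T\setminus\{t\}}$, each used at most once.
All these forms are distinct: the term $d_it$, if present, determines $(i,t)$, and the $h$-variables that occur determine $\epsilon$.
Multiplying out and using Definition~\ref{def:pseudo}, we may therefore replace $\nu$ by $1$ with an error $O(\rho)$.
So the first norm is $o(1)$ and the others are $O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RMST}}

\begin{lemma}[Dense model]\label{lem:model}
If $0\le f\le\nu$, there is a function $g$ with $0\le g\le1$ such that $\langle f-g,\Phi\rangle=o(1)$ for all $\Phi\in\DD(1)$.
\end{lemma}

\begin{proof}
Let $\calF$ be the closed convex hull of the finite products of members of $\DD(1)$.
It contains $\pm1$, it is closed under multiplication, and its members satisfy $|\Phi|\le1$.
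By Lemma~\ref{lem:dual}~\eqref{it:bounded}, $\langle\nu-1,\Phi^j\rangle=o(1)$ for all $\Phi\in\calF$ and $j\ge0$.
The function $\max(u,0)$ is a uniform limit of polynomials on $-1\le u\le1$, and $\EE|\nu-1|\le3$.
Hence $\langle\nu-1,\max(\Phi,0)\rangle=o(1)$.
By von Neumann's minimax theorem, and then the choice $g=\mathbf 1_{\{\Phi>0\}}$,
\[
\min_{0\le g\le1}\,\max_{\Phi\in\calF}\,\langle f-g,\Phi\rangle
=\max_{\Phi\in\calF}\,\min_{0\le g\le1}\,\langle f-g,\Phi\rangle
\le\max_{\Phi\in\calF}\,\langle\nu-1,\max(\Phi,0)\rangle=o(1).
\]
Since $\calF=-\calF$, the lemma follows.
\end{proof}

\begin{lemma}[Counting lemma]\label{lem:counting}
Let $(f_s)_{s\in S}$ be real functions with $|f_s|\le1+\nu$.
Suppose that for some $s_0\in S$ we have $\langle f_{s_0},\Phi\rangle=o(1)$ for all $\Phi\in\DD(1)$.
Then $\EE_{x,d}\prod_{s\in S}f_s(x+ds)=o(1)$.
\end{lemma}

\begin{proof}
For each $s\in S$, the average equals $\langle f_s,\Phi_s\rangle$, where
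\[
\Phi_s(x)\coloneqq\EE_d\prod_{s'\ne s}f_{s'}(x+d(s'-s)),\qquad\Phi_s\in\DD(1+\nu).
\]
We use induction on the number of $s\ne s_0$ for which $|f_s|\le1$ fails.
If there are none, then $\Phi_{s_0}\in\DD(1)$ and we are done.
Otherwise, fix such an $s$.
The induction hypothesis, with $f_s$ replaced by the sign of $\Phi_s$, gives $\EE|\Phi_s|=o(1)$.
By Lemma~\ref{lem:dual}~\eqref{it:unbounded}, $\EE\Phi_s^2\le(\EE|\Phi_s|\cdot\EE|\Phi_s|^3)^{1/2}=o(1)$, and so
\[
\langle f_s,\Phi_s\rangle^2\le\EE(1+\nu)\cdot\langle1+\nu,\Phi_s^2\rangle\le3\bigl(2\,\EE\Phi_s^2+\langle\nu-1,\Phi_s^2\rangle\bigr)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:RMST}$]
Take $g$ from Lemma~\ref{lem:model}.
Since $1\in\DD(1)$, we have $\EE g\ge\delta/2$ when $\rho$ is small.
Replace the copies of $f$ in $\Lambda(f)$ by $g$ one at a time.
Lemma~\ref{lem:counting} with $f_{s_0}=f-g$ shows that $\Lambda(f)=\Lambda(g)+o(1)$.
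Now apply Lemma~\ref{lem:dense}, and take $\rho$ small in terms of $S$ and $\delta$.
\end{proof}

\section{Construction of the pseudorandom measure}\label{sec:measure}

\subsection{Definition of the measure}

This section is Step~2.

\begin{setting}\label{set:measure}
Let $F$ be an admissible norm form in $n$ variables, and let $m$ be a positive integer.
Implied constants in this section depend only on $F$ and $m$.
Let $w$ be an integer which is at least $2n$, at least the number $p_0$ of Lemma~\ref{lem:gp}, and at least $|F(t)|$ for all $t\in\BB(2m)$.
Let $N$ be a positive integer and $b\in\ZZ^n$.
Put
\[
W\coloneqq\prod_{p\le w}p,\qquad V\coloneqq\prod_{p\le w}(1-g_p),\qquad R\coloneqq N^{1/(6m)}.
\]
Let $\calQ$ be the set of square-free positive integers coprime to $W$.
\end{setting}

For $p>w$ and $x\in\ZZ^n$, define
\[
h_p\coloneqq\frac{g_p}{1-g_p},\qquad
\phi_p(x)\coloneqq\begin{cases}-1&\text{if }p\mid F(Wx+b),\\ h_p&\text{otherwise.}\end{cases}
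\]
By Lemma~\ref{lem:gp}, $0\le h_p\le 2n/p\le1$, so $|\phi_p|\le1$.
The function $\phi_p$ depends only on $x$ modulo $p$, and $x\mapsto Wx+b$ permutes $\FF_p^n$.
Hence, with averages taken over $\FF_p^n$,
\begin{equation}\label{eq:phi}
\EE\phi_p=0,\qquad\EE|\phi_p|=2g_p\le\frac{2n}p,\qquad\phi_p^2=h_p+(h_p-1)\phi_p.
\end{equation}
For $q\in\calQ$, put $h_q\coloneqq\prod_{p\mid q}h_p$ and $\phi_q\coloneqq\prod_{p\mid q}\phi_p$.

\begin{definition}[The measure $\nu$]\label{def:nu}
Identify $\ZZ_N^n$ with $[0,N)^n$ as a set.
For $x\in[0,N)^n$, define
\[
\nu(x)\coloneqq\frac1G\Bigl(\sum_{q\in\calQ,\ q\le R}\phi_q(x)\Bigr)^2,\qquad\text{where}\quad G\coloneqq\sum_{q\in\calQ,\ q\le R}h_q.
\]
\end{definition}

\begin{theorem}\label{thm:measure}
There are $c_1,C_1>0$, depending only on $F$ and $m$, such that the following hold.
\begin{enumerate}[$(1)$]
\item\label{it:major} If $x\in[0,N)^n$ and no prime $p\le R$ divides $F(Wx+b)$, then $\nu(x)\ge c_1V\log N$.
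\item\label{it:pseudo} The function $\nu$ is a $(C_1/w,m)$-pseudorandom measure.
\end{enumerate}
\end{theorem}

\subsection{Expansion of the measure and local factors}

\begin{lemma}\label{lem:expansion}
On $[0,N)^n$ we have $\nu=\sum_{q\in\calQ,\ q\le R^2}\lambda_q\phi_q$, where $\lambda_1=1$ and $|\lambda_q|\le3^{\Omega(q)}$.
\end{lemma}

\begin{proof}
Let $k,l\in\calQ$ have greatest common divisor $(k,l)$ and least common multiple $[k,l]$.
The last identity in \eqref{eq:phi} gives
\[
\phi_k\phi_l=\sum_{e\mid(k,l)}h_e\Bigl(\prod_{p\mid(k,l)/e}(h_p-1)\Bigr)\phi_{[k,l]/e}.
\]
Sum this over $k,l\le R$, and let $G\lambda_q$ be the sum of the coefficients with $[k,l]/e=q$.
If $q=1$, then $k=l=e$, so $G\lambda_1=G$.
In general, for given $q$ and $e$, the numbers $k/e$ and $l/e$ have least common multiple $q$, which leaves at most $3^{\Omega(q)}$ choices.
Each coefficient is at most $h_e$ in absolute value, and $e\le R$.
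Hence $G|\lambda_q|\le3^{\Omega(q)}G$.
\end{proof}

Let $L_1,\dots,L_k$ be as in Definition~\ref{def:pseudo}.
For $z=(x,y)$, write $\psi_j(z)\coloneqq x+L_jy$.

\begin{lemma}\label{lem:local}
Let $p>w$, let $J\subseteq\{1,\dots,k\}$ be non-empty, and let $a_j\in\ZZ^n$ for $j\in J$. Then
\[
\Bigl|\,\EE\Bigl(\prod_{j\in J}\phi_p(a_j+\psi_j(z))\Bigm|z\in\FF_p^{n+m}\Bigr)\Bigr|\le\frac{6n^2}{p^2}.
\]
\end{lemma}

\begin{proof}
If $\#J=1$, the average is $\EE\phi_p=0$.
Otherwise, take distinct $i,j\in J$ and bound the other factors by $1$.
After translating $x$, the left-hand side is at most
\[
\EE_{x,y}\,|\phi_p(x)|\cdot|\phi_p(x+a_j-a_i+(L_j-L_i)y)|.
\]
Some column $t$ of $L_j-L_i$, say the $l$-th, is non-zero.
Fix all variables except $y_l$.
By \eqref{eq:line}, the value of $F$ tested by the second factor is a polynomial in $y_l$ of degree $n$ with leading coefficient $W^nF(t)$.
This coefficient is prime to $p$, since $0<|F(t)|\le w$.
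So the polynomial has at most $n$ roots in $\FF_p$, and the second factor has average at most $n/p+h_p\le3n/p$ over $y_l$.
The first factor has average at most $2n/p$ by \eqref{eq:phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}

\begin{proof}[Proof of \eqref{it:major}]
For such $x$ we have $\phi_q(x)=h_q$ for all $q\le R$ in $\calQ$, so $\nu(x)=G$.
By Lemma~\ref{lem:gp}, $1+h_p=\prod_{\idp\mid p}(1-1/\Nrm\idp)^{-1}$.
Thus $h_q$ is the sum of $1/\Nrm\idb$ over the ideals $\idb$ whose norm has the same prime factors as $q$.
Therefore
\[
G\ge\sum_{\substack{\Nrm\idb\le R\\(\Nrm\idb,W)=1}}\frac1{\Nrm\idb}
\ge\prod_{\idp\mid W}\Bigl(1-\frac1{\Nrm\idp}\Bigr)\cdot\sum_{\Nrm\idb\le R}\frac1{\Nrm\idb}.
\]
The product differs from $V$ only at the primes $p\le p_0$, so it is $\gg V$.
The last sum is $\gg\log R$ by Theorem~\ref{thm:classical}~\eqref{it:ideals} and partial summation.
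\end{proof}

\begin{proof}[Proof of \eqref{it:pseudo}]
For $z\in\ZZ_N^{n+m}$, let $a_j(z)\in[0,N)^n$ be the representative of $\psi_j(z)$.
By Lemma~\ref{lem:expansion}, the average in Definition~\ref{def:pseudo} equals
\begin{equation}\label{eq:sum}
\sum_{q_1,\dots,q_k}\lambda_{q_1}\cdots\lambda_{q_k}\cdot\EE_z\prod_{j=1}^k\phi_{q_j}(a_j(z)).
\end{equation}
The term with all $q_j=1$ equals $1$.
Consider any other term, and let $q$ be the least common multiple of the $q_j$.
Then $1<q\le R^{2m}=N^{1/3}$.

Replace $z$ by $z+z'$ and average also over $z'\in[0,q)^{n+m}$; this does not change the term.
Each $a_j(z)$ is uniformly distributed on $[0,N)^n$, and $\|\psi_j(z')\|=O(q)$.
So for all but a proportion $O(q/N)$ of the $z$, the equality $a_j(z+z')=a_j(z)+\psi_j(z')$ holds in $\ZZ^n$ for all $j$ and $z'$.
For these $z$, the Chinese remainder theorem factors the average over $z'$ as a product over $p\mid q$.
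Lemma~\ref{lem:local}, with $J=\{j:p\mid q_j\}$, applies to each factor.
For the remaining $z$ we use $|\phi_{q_j}|\le1$.
Since $q/N\le q^{-2}$, we obtain
\[
\Bigl|\EE_z\prod_{j=1}^k\phi_{q_j}(a_j(z))\Bigr|\le\prod_{p\mid q}\frac{6n^2}{p^2}+O\Bigl(\frac qN\Bigr)\ll\frac{(6n^2)^{\Omega(q)}}{q^2}.
\]
For a given $q$, the sum of $|\lambda_{q_1}\cdots\lambda_{q_k}|$ is at most $\bigl(\sum_{e\mid q}3^{\Omega(e)}\bigr)^m=4^{m\Omega(q)}$.
Hence \eqref{eq:sum} differs from $1$ by
\[
\ll\sum_{q\in\calQ,\ q>1}\frac{(6n^24^m)^{\Omega(q)}}{q^2}=\prod_{p>w}\Bigl(1+\frac{6n^24^m}{p^2}\Bigr)-1\ll\frac1w.\qedhere
\]
\end{proof}

\section{Szemer\'edi-type theorem for norm forms}\label{sec:cube}

This section is Step~3.

\begin{setting}
Let $F$ be an admissible norm form in $n$ variables, $S\subseteq\ZZ^n$ a standard shape and $Q=v+[0,H)^n$ a cube.
We call $\alpha\in\PP_F\cap Q$ \emph{exceptional} if the prime dividing $F(\alpha)$ is at most $\sqrt H$.
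\end{setting}

\subsection{Exceptional points, equal norms and lifting}

\begin{lemma}\label{lem:exceptional}
There are at most $2n^2H^{n-1/2}$ exceptional points.
\end{lemma}

\begin{proof}
At exceptional points, $F$ takes at most $2n\sqrt H$ values.
The cube is covered by $H^{n-1}$ parallel lines, and by \eqref{eq:line} each value is taken at most $n$ times on each line.
\end{proof}

\begin{lemma}\label{lem:associate}
There are only $O_S(H^n)$ pairs $(\alpha,d)\in Q\times\ZZ$ with $|d|<H$ such that $|F(\alpha+ds)|=|F(\alpha+ds')|$ for some distinct $s,s'\in S$.
\end{lemma}

\begin{proof}
The polynomial $F(\alpha+ds)^2-F(\alpha+ds')^2$ in the $n+1$ variables $(\alpha,d)$ has degree at most $2n$.
It is non-zero, because its value at $(-s',1)$ is $F(s-s')^2$.
By the Schwartz--Zippel lemma \cite{Sch80}, such a polynomial has at most $2n(2H)^n$ zeros in a cube of side $2H$ in $\ZZ^{n+1}$.
\end{proof}

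\begin{lemma}\label{lem:lift}
There is $C_S\ge1$ with the following property.
Let $B\subseteq[0,N/C_S)^n$, and suppose that $(x,d)\in\ZZ_N^n\times\ZZ_N$ satisfies $x+dS\subseteq B$ modulo $N$.
Then $(x,d)$ has a representative in $\ZZ^n\times\ZZ$ for which $x+dS\subseteq B$ holds in $\ZZ^n$.
\end{lemma}

\begin{proof}
Let $x_s\in B$ represent $x+ds$; in particular, $x_0$ represents $x$.
Fix integers $k_s$ with $\sum_{s\in S}k_ss=(1,0,\dots,0)$.
The first coordinate $\tilde d$ of $\sum_sk_s(x_s-x_0)$ represents $d$, and $\tilde d=O_S(N/C_S)$.
The vectors $x_0+\tilde ds-x_s$ are divisible by $N$ and have size $O_S(N/C_S)$.
So they vanish if $C_S$ is large enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cube}}

\begin{proof}
We first fix the constants.
Take $m=m(S)$ from Theorem~\ref{thm:RMST}, and $c_1,C_1$ from Theorem~\ref{thm:measure}.
Let $\rho,\gamma'$ be given by Theorem~\ref{thm:RMST} for the density
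\[
\delta'\coloneqq\frac{c_1\delta}{4(2C_S)^n}.
\]
Fix $w$ as in Setting~\ref{set:measure} with $C_1/w\le\rho$.
Thus $w,W,V$ depend only on $F,S,\delta$, as do the implied constants below.
Put $N\coloneqq\lceil C_SH/W\rceil$.
For large $H$,
\[
\sqrt H\le N\le\frac{2C_SH}W\quad\text{and}\quad w\le R\le\sqrt H.
\]

Let $A'$ be the set of non-exceptional points of $A$.
By Lemma~\ref{lem:exceptional}, $\#A'\ge\delta H^n/(2\log H)$ for large $H$.
For $\alpha\in A'$, the value $F(\alpha)$ is coprime to $W$, so $A'$ meets at most $VW^n$ residue classes modulo $W$.
Let $b\in v+[0,W)^n$ represent a class containing the most points of $A'$, and put $B\coloneqq\{x\in\ZZ^n:Wx+b\in A'\}$.
Then
\[
B\subseteq[0,H/W)^n\subseteq[0,N/C_S)^n\quad\text{and}\quad\#B\ge\frac{\delta H^n}{2VW^n\log H}.
\]

Let $\nu$ be the measure of Definition~\ref{def:nu}, and put $f\coloneqq c_1V(\log N)\mathbf 1_B$ on $\ZZ_N^n$.
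By Theorem~\ref{thm:measure}, $\nu$ is $(\rho,m)$-pseudorandom and $0\le f\le\nu$.
Moreover,
\[
\EE f\ge\frac{c_1\delta}2\cdot\frac{\log N}{\log H}\cdot\Bigl(\frac H{WN}\Bigr)^n\ge\delta'.
\]
By Theorem~\ref{thm:RMST}, the number of $(x,d)\in\ZZ_N^n\times\ZZ_N$ with $x+dS\subseteq B$ modulo $N$ is at least
\[
\frac{\gamma'N^{n+1}}{(c_1V\log N)^{\#S}}\gg\frac{H^{n+1}}{(\log H)^{\#S}}.
\]

Lift each pair by Lemma~\ref{lem:lift}, and put $(\alpha,e)\coloneqq(Wx+b,Wd)$.
We get the same number of distinct pairs $(\alpha,e)$ with $\alpha+eS\subseteq A$.
They satisfy $\alpha\in Q$ and $|e|<H$.
For large $H$, Lemma~\ref{lem:associate} shows that for at least half of them the values $|F(\alpha+es)|$, $s\in S$, are distinct; in particular $e\ne0$.
Since $S=-S$, the set $\alpha+eS=\alpha+|e|S$ is then an $S$-constellation.
Its centre is $\alpha$ and its diameter determines $|e|$, so it arises from at most two pairs.
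\end{proof}

\subsection{Counting from above}

The same measure gives the usual sieve upper bound, which we need for Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:upper}
For $H\ge2$, we have $\#(\PP_F\cap Q)\ll_FH^n/\log H$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:measure} with $m=1$, $N=H$, the least permitted $w$, and each $b\in v+[0,W)^n$.
A non-exceptional point $Wx+b$ of $\PP_F\cap Q$ has $x\in[0,N)^n$ and $\nu(x)\gg_F\log H$, while $\EE\nu\ll_F1$.
So each of the $W^n$ classes contains $O_F(H^n/\log H)$ such points.
Lemma~\ref{lem:exceptional} bounds the rest.
\end{proof}

\section{Prime elements, short intervals and quadratic forms}\label{sec:main}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

We may assume that $S$ is a standard shape.
Let $F(x)\coloneqq\Nelm(\sum_ix_i\omega_i)$, where $\omom=(\omega_1,\dots,\omega_n)$ is the given integral basis.
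This norm form takes the value $1$, so it is admissible.
We have $\PP_K\subseteq\PP_F$, and a set on which $|F|$ is injective has no associate pairs.
Every element of prime norm belongs to $\PP_K$.
Hence, by Proposition~\ref{prop:lower}, there is $\delta_1=\delta_1(\omom,\delta)>0$ such that \eqref{eq:dense} implies, for large $M$,
\begin{equation}\label{eq:many}
\#A\ge2\delta_1\cdot\frac{M^n}{\log M}.
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{thm:A}$]
The set $\BB(M)$ is a cube of side $2\lfloor M\rfloor+1$.
By \eqref{eq:many}, Theorem~\ref{thm:cube} applies to $A$ with the density $3^{-n}\delta_1$, and gives the required count.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:B}$]
By Proposition~\ref{prop:upper}, there is $\eta=\eta(\omom,\delta)$ with $0<\eta<1$ such that $\#(\PP_F\cap\BB(\eta M))\le\delta_1M^n/\log M$ for large $M$.
So $A_1\coloneqq A\setminus\BB(\eta M)$ has at least $\delta_1M^n/\log M$ elements.
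Put $H\coloneqq\lfloor(\eta M)^\theta\rfloor$.
For large $M$, we can cover $\BB(M)$ by at most $(3M/H)^n$ cubes of side $H$, and one of these cubes $Q$ satisfies
\[
\#(A_1\cap Q)\ge\frac{\delta_1}{3^n}\cdot\frac{H^n}{\log M}\ge\frac{\theta\delta_1}{2\cdot3^n}\cdot\frac{H^n}{\log H}.
\]
By Theorem~\ref{thm:cube}, the number of $S$-constellations without associate pairs in $A_1\cap Q$ is $\gg_{\omom,\delta,S,\theta}M^{\theta(n+1)}/(\log M)^{\#S}$.
Take any $x\in A_1\cap Q$.
Then $\eta M\le\|x\|\le M$, and every $\alpha\in Q$ satisfies $\|\alpha-x\|\le H\le\|x\|^\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}
Write $F=ax_1^2+bx_1x_2+cx_2^2$ and $D=b^2-4ac$.
Since $D$ is not a square, $a\ne0$ and $K=\QQ(\sqrt D)$ is a quadratic field.
The identity
\[
F(x_1,x_2)=\frac1a\,\Nelm\Bigl(ax_1+\frac{b+\sqrt D}2\,x_2\Bigr)
\]
shows that $F$ is a norm form.
Its values $a$, $c$ and $a+b+c$ have no common prime factor, so it is admissible.
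It is not negative definite, so it takes a positive value on $\ZZ^2$.
By Proposition~\ref{prop:lower} and the hypothesis on $A$, there is $\delta>0$ such that $\#(A\cap\BB(M))\ge\delta M^2/\log M$ for arbitrarily large $M$.
Apply Theorem~\ref{thm:cube} to $A\cap\BB(M)$ and a standard shape containing $S$.
\end{proof}

\begin{thebibliography}{KMMSY20}

\bibitem[CFZ14]{CFZ14}
D.~Conlon, J.~Fox, and Y.~Zhao, \emph{The Green--Tao theorem: an exposition}, EMS Surv. Math. Sci. \textbf{1} (2014), 249--282.

\bibitem[CFZ15]{CFZ15}
D.~Conlon, J.~Fox, and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem[FFK+26]{FFKLMS}
J.~Fornal, A.~Fragkos, B.~Krause, M.~Lacey, H.~Mousavi, and Y.-C.~Sun, \emph{The Wiener Wintner theorem along the primes}, preprint, arXiv:2601.10459 (2026).

\bibitem[FK78]{FK78}
H.~Furstenberg and Y.~Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

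\bibitem[Gow10]{Gow10}
W.~T. Gowers, \emph{Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. \textbf{42} (2010), 573--606.

\bibitem[GT06]{GT06}
B.~Green and T.~Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem[GT08]{GT08}
B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. (2) \textbf{167} (2008), 481--547.

\bibitem[GT10]{GT10}
B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem[Hec81]{Hec81}
E.~Hecke, \emph{Lectures on the theory of algebraic numbers}, Graduate Texts in Mathematics, vol.~77, Springer, 1981.

\bibitem[Hei67]{Hei67}
H.~Heilbronn, \emph{Zeta-functions and $L$-functions}, Algebraic Number Theory (J.~W.~S. Cassels and A.~Fr\"ohlich, eds.), Thompson, 1967, pp.~204--230.

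\bibitem[Kai23]{Kai23}
W.~Kai, \emph{Linear patterns of prime elements in number fields}, preprint, arXiv:2306.16983 (2023).

\bibitem[KMMSY20]{KMMSY}
W.~Kai, M.~Mimura, A.~Munemasa, S.~Seki, and K.~Yoshino, \emph{Constellations in prime elements of number fields}, preprint, arXiv:2012.15669 (2020).

\bibitem[Neu99]{Neu99}
J.~Neukirch, \emph{Algebraic number theory}, Grundlehren der Mathematischen Wissenschaften, vol.~322, Springer, 1999.

\bibitem[RR01]{RR01}
O.~Ramar\'e and I.~Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 559--581.

\bibitem[RTTV08]{RTTV08}
O.~Reingold, L.~Trevisan, M.~Tulsiani, and S.~Vadhan, \emph{Dense subsets of pseudorandom sets}, Proc. 49th IEEE Symposium on Foundations of Computer Science, 2008, pp.~76--85.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

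\bibitem[Sel47]{Sel47}
A.~Selberg, \emph{On an elementary method in the theory of primes}, Norske Vid. Selsk. Forh., Trondheim \textbf{19} (1947), 64--67.

\bibitem[Tao06]{Tao06}
T.~Tao, \emph{The Gaussian primes contain arbitrarily shaped constellations}, J. Anal. Math. \textbf{99} (2006), 109--176.

\bibitem[TZ15]{TZ15}
T.~Tao and T.~Ziegler, \emph{Narrow progressions in the primes}, Analytic Number Theory, Springer, 2015, pp.~357--379.

\bibitem[Var59]{Var59}
P.~Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. \textbf{34} (1959), 358--360.

\bibitem[Zha14]{Zha14}
Y.~Zhao, \emph{An arithmetic transference proof of a relative Szemer\'edi theorem}, Math. Proc. Cambridge Philos. Soc. \textbf{156} (2014), 255--261.

\end{thebibliography}

\end{document}
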